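\documentclass[aps,twocolumn,prb]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\def\tr{{\rm tr}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}
\title{Dynamical quantum phase transitions survive averaging over spatially uniform noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ref.~\cite{Sirker}, it is argued that a noisy field ramp leaves a two-band chain without dynamical quantum phase transitions (DQPTs) if the return rate is built from the Uhlmann fidelity of the noise-averaged state. The argument treats this state as a product over momenta. It is not a product, because all modes feel the same noise. Here we obtain the return rate of the exact solution of the master equation and prove that: (1) It is a minimum over pairs of states reachable during the ramp, and is the same for all non-zero noise strengths. (2) It vanishes up to the ramp duration $T$ and is generically positive at late times, which forces a DQPT. For the staggered-field chain at the center of the debate, the critical time is exactly $T$ for every ramp and every noise strength. (3) For short ramps from strong fields, it also has cusps whose slope jump is not reduced by increasing the noise. We also prove that the two other noise averages of Ref.~\cite{Sirker} can be non-analytic at every noise strength.
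\end{abstract}

\maketitle

\section{Introduction}
After a quench or a ramp, the overlap of the evolving state with its starting point is typically exponentially small in the system size $N$. The exponent is the return rate, and its non-analytic points in time are called DQPTs \cite{HPK,Heyl}. For a mixed state $\rho$ evolving into $\rho(t)$, the natural replacement of the overlap is the Uhlmann fidelity \cite{SFS},
\begin{equation}
\label{uhl}
\mathcal L(t)=\big\|\sqrt{\rho}\sqrt{\rho(t)}\big\|_1,\quad
\mathcal G(t)=-\lim_{N\to\infty}\frac1N\ln\mathcal L(t)^2 .
\end{equation}
In free-fermion chains, finite temperature and generic particle gain or loss are known to round off DQPTs \cite{SFS,ParezAlba}.

The effect of classical noise in the driving field has been debated. Refs.~\cite{JLEJ,Ansari} found DQPTs by inserting noise-averaged excitation probabilities into the pure-state formula. Sirker \cite{Sirker} objected that the averaged state is mixed, and proved that the fidelity of two $2\times2$ density matrices cannot vanish unless both are pure. He concluded that $\mathcal G$ has no DQPTs at any non-zero noise, and argued that two other averages are smooth as well. Ref.~\cite{JABS} reaches the same conclusion for $\mathcal G$. The recent Reply \cite{Reply} accepts it and defends only the use of a different observable.

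The goal of this paper is to determine $\mathcal G$ without the factorization over momenta on which this consensus rests. That a shared noise correlates momentum sectors is known from other problems, such as entanglement growth in noisy fermions \cite{Alba}. We show that for the return rate these correlations reverse the conclusion.

\section{Setup}
We consider $N$ two-level modes, with momenta equally spaced in a compact interval $K$ and Hamiltonians
\begin{equation}
\label{model}
H_k(h)=(h+a_k)\sigma^z+b_k\sigma^x .
\end{equation}
Here $a$ and $b\not\equiv0$ are real trigonometric polynomials in $k/2$. The staggered-field chain of Ref.~\cite{Ansari} has
\begin{equation}
\label{stag}
a_k=J_2\cos k,\quad b_k=2J_1\cos(k/2),\quad K=[-\pi,\pi],
\end{equation}
with $J_1,J_2>0$ and $h$ equal to twice the staggered field. The XY chain has $a_k=-\cos k$, $b_k=\gamma\sin k$ and $K=[0,\pi]$. In both cases there are $2N$ sites. We write $\langle\cdot\rangle$ for the normalized integral over $K$.

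Let $H^i_k=H_k(h_i)$ and $H^f_k=H_k(h_f)$ have eigenvalues $\pm\omega_k$ and $\pm\varepsilon_k$. We assume throughout that $\omega_k>0$ on $K$ and that $\varepsilon_k$ is not constant. Each mode starts in the ground state $\psi_k$ of $H^i_k$, which we choose real and analytic in $k$.

For $0\le s\le T$ the field is $h(s)=h_0(s)+R(s)$. Here $h_0$ is a smooth ramp from $h_i$ to $h_f$, and $R$ is Gaussian white noise of strength $\xi>0$. Afterwards the modes evolve with $U_k(t)=e^{-iH^f_kt}$. The integrated field is
\[
\Phi(s)=\int_0^sh_0(s')\,ds'+\xi W(s),
\]
where $W$ is a Brownian motion. For any continuous path with $\Phi(0)=0$, the ramp propagator is $V_k[\Phi]=e^{-i\Phi(T)\sigma^z}\tilde V_k(T)$, where $\tilde V_k(0)=1$ and
\begin{equation}
\label{int}
i\partial_s\tilde V_k=\big(a_k\sigma^z+b_k\,e^{i\Phi\sigma^z}\sigma^xe^{-i\Phi\sigma^z}\big)\tilde V_k .
\end{equation}
By It\^o's formula, the average
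\begin{equation}
\label{rho}
\rho=\mathbb E\bigotimes_kV_k|\psi_k\rangle\langle\psi_k|V_k^\dagger
\end{equation}
is the solution at $s=T$ of the master equation of Ref.~\cite{Sirker},
\begin{equation}
\label{master}
\dot\rho=-i\Big[\sum_kH_k(h_0),\rho\Big]-\frac{\xi^2}{2}\big[H_1,[H_1,\rho]\big],
\end{equation}
with $H_1=\sum_k\sigma_k^z$.

The marginals $\rho_k$ obey closed $2\times2$ equations. However, Eq.~\eqref{master} also contains the terms $[\sigma_k^z,[\sigma_q^z,\rho]]$ with $k\ne q$, and $\rho\neq\bigotimes_k\rho_k$. In the model \eqref{stag}, for instance, the modes $k$ and $-k$ are in the same pure state in every realization. Their singlet weight in $\rho$ is therefore zero, while in $\rho_k\otimes\rho_{-k}$ it is $\det\rho_k$, which is positive for mixed $\rho_k$. The two theorems of Ref.~\cite{Sirker} are correct. But the product state to which they are applied describes an independent noise for each momentum, and does not solve Eq.~\eqref{master}.

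By Eq.~\eqref{int}, $V_k[\Phi]$ is entire in $k$, depends Lipschitz continuously on $\Phi$ in the supremum norm, and obeys
\begin{equation}
\label{growth}
\|V_k^{\pm1}\|\le e^{T(|\Im a_k|+|\Im b_k|)}
\end{equation}
for every path. Let $\mathcal V$ be the closure of the set of all functions $k\mapsto V_k[\Phi]$ under locally uniform convergence in $\mathbb C$. It is compact by Montel's theorem, smooth paths give a dense subset, and it depends on neither $\xi$ nor $h_0$. For $V,V'\in\mathcal V$ we define
\begin{align}
L_k(V,V';t)&=\psi_k^{\sf T}\,V_k'^{-1}U_k(t)V_k\,\psi_k,\nonumber\\
I(V,V';t)&=-\big\langle\ln|L_k(V,V';t)|^2\big\rangle\in[0,\infty].
\label{I}
\end{align}
The amplitude $L_k$ is holomorphic on a fixed complex neighborhood of $K$. For $V'=V$,
\begin{equation}
\label{diag}
|L_k|^2=\cos^2\varepsilon_kt+z_k^2\sin^2\varepsilon_kt ,
\end{equation}
where $z_k$ is the expectation value of $H^f_k/\varepsilon_k$ in $V_k\psi_k$.

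Ref.~\cite{Sirker} distinguishes three averages.

{\bf Case 1:} the Uhlmann rate $\mathcal G(t)$ of the state \eqref{rho}.

{\bf Case 2:} the rate of the averaged echo,
\[
g_2(t)=-\lim_{N\to\infty}\frac1N\ln\mathbb E\prod_k|L_k(V,V;t)|^2 .
\]

{\bf Case 3:} the averaged rate $g_3(t)=\mathbb E\,I(V,V;t)$.

\section{Two theorems establishing a DQPT in the Uhlmann return rate}
We first evaluate the thermodynamic limit and then locate a singularity.\\

{\bf Theorem 1:} For every $\xi>0$ and every real $t$, the limits in cases 1 and 2 exist, are finite, and equal
\begin{equation}
\label{var}
\mathcal G(t)=\min_{V,V'\in\mathcal V}I(V,V';t),\quad
g_2(t)=\min_{V\in\mathcal V}I(V,V;t).
\end{equation}
In particular, they are independent of $\xi$.

{\it Proof:} (i) {\it Varying the field.} Let $h(s)$ be smooth and not constant, and let $k$ be real with $b_k\ne0$. Under $h\to h+\eta f$,
\[
V_k^{-1}\partial_\eta V_k=-i\int_0^Tf(s)\,V_k(s)^{-1}\sigma^zV_k(s)\,ds ,
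\]
where $V_k(s)$ propagates up to time $s$. We claim that these variations span $su(2)$. Otherwise there is a non-zero solution of the Bloch equation $\dot{\bm m}=2(b_k,0,h+a_k)\times\bm m$ with $m_z\equiv0$. Then $\dot m_z=2b_km_y$ gives $m_y\equiv0$, and $\dot m_y=2(h+a_k)m_x$ gives $h\equiv-a_k$, a contradiction.

If $b_k=0$, then $\psi_k$ is an eigenvector of $\sigma^z$ and $|L_k|=1$. At a real zero of $L_k$ we thus have $b_k\ne0$, and the first-order variations of $L_k$ fill $\mathbb C$. In particular, some pair has $L\not\equiv0$, so that $\inf I<\infty$.

(ii) {\it Removing real zeros.} Being the supremum over $\tau>0$ of the continuous functions $-\langle\ln(|L_k|^2+\tau)\rangle$, $I$ is lower semicontinuous and attains its minimum. Moreover, $I$ is continuous at every pair with $L\not\equiv0$. Indeed, by Hurwitz's theorem nearby amplitudes factor into a monic polynomial with converging roots and a converging zero-free function, and $\langle\ln|k-\zeta|\rangle$ is continuous in $\zeta$.

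We can thus approach the minimum with pairs generated by smooth non-constant fields. For such a pair, $L$ has finitely many zeros $k_j\in K$. By (i) there is a family of perturbations, labeled by $\bm\eta\in\mathbb R^n$, such that each map $\bm\eta\mapsto L_{k_j}$ has real rank two at $\bm\eta=0$. Near $(k_j,0)$ the solutions of $L=0$ in $\mathbb R^{1+n}$ form a manifold of dimension $n-1$. Its projection onto $\bm\eta$ has measure zero. Hence $\min I$ is approached by pairs of paths for which $L$ has no zero on $K$.

The same holds under the restriction $V'=V$. By Eq.~\eqref{diag}, zeros can then occur only at the finitely many $k$ with $\cos\varepsilon_kt=0$. If $z_k=0$ at such a point, (i) shows that $z_k$ has non-zero gradient in $\bm\eta$. A generic small perturbation removes all these zeros.

(iii) {\it The overlap.} With $V,V'$ generated by independent noises,
\[
O_N\equiv\tr[\rho\,\rho(t)]=\mathbb E\prod_k|L_k(V,V';t)|^2 .
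\]
Take a zero-free pair of paths and $\tau>0$. On a sufficiently small neighborhood of this pair, $\ln|L_k|^2$ changes by at most $\tau$, uniformly on $K$. Wiener measure has full support, so the neighborhood has a probability $p>0$ that does not depend on $N$. The Riemann sums of a continuous function converge, and (ii) gives $\liminf N^{-1}\ln O_N\ge-\min I$.

Conversely, $O_N\le\max_{V,V'}\prod_k|L_k|^2$. Along any sequence of sizes, the maximizers have a convergent subsequence. If $L$ is the amplitude of the limit, then for any $\tau>0$ the product is eventually at most $\prod_k(|L_k|^2+\tau)$. Taking $N\to\infty$ and then $\tau\to0$, we obtain
\begin{equation}
\label{ON}
\lim_{N\to\infty}N^{-1}\ln O_N=-\min I .
\end{equation}
The same two bounds with $V'=V$ prove the formula for $g_2$.

(iv) {\it The effective rank.} For any $\alpha,C>0$ and large $N$, there is a projector $\Pi$ with
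\begin{equation}
\label{rank}
D\equiv{\rm rank}\,\Pi\le e^{\alpha N},\quad
q\equiv\tr[\rho(1-\Pi)]\le e^{-CN}.
\end{equation}
The construction resembles the almost-product states of Ref.~\cite{Renner}. Choose $0<\kappa<1/2$ with binary entropy $S_2(\kappa)<\alpha$, and $\delta>0$ with $2\delta^{2\kappa}\le e^{-C}$. Cover $\mathcal V$ by $J$ balls of radius $\delta$ in the supremum norm on $K$, with centers $V^{(j)}$. Let $\Pi$ project onto the span of all vectors obtained from some $\bigotimes_kV^{(j)}_k\psi_k$ by flipping at most $\kappa N$ factors to their orthogonal states.

Then $D\le Je^{NS_2(\kappa)}$, with $J$ independent of $N$. For $V$ in ball $j$, the factors of $\bigotimes_kV_k\psi_k$ are flipped independently, each with probability at most $\delta^2$. The weight outside $\Pi$ is therefore at most $2^N\delta^{2\kappa N}$. This proves Eq.~\eqref{rank}.

(v) {\it The fidelity.} Let $M=\sqrt\rho\sqrt{\rho(t)}$, so that $\|M\|_1=\mathcal L$ and $\|M\|_2^2=O_N$. The operator $M_1=\sqrt\rho\,\Pi\sqrt{\rho(t)}$ has rank at most $D$, and $\|M-M_1\|_1\le\sqrt q$ by the Cauchy-Schwarz inequality. Thus
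\[
\sqrt{O_N}\le\mathcal L\le\sqrt D\big(\sqrt{O_N}+\sqrt q\big)+\sqrt q .
\]
By Eq.~\eqref{ON} we can choose $C$ so large that $q\le O_N$. Then $O_N\le\mathcal L^2\le9e^{\alpha N}O_N$ for large $N$. Since $\alpha$ is arbitrary, the theorem follows. $\square$\\

Eq.~\eqref{rank} also shows that the entropy of $\rho$ is $o(N)$, although that of $\bigotimes_k\rho_k$ is extensive. A fluctuation of the uniform field has a probability independent of $N$, but changes the echo by an exponentially large factor. The best fluctuation therefore sets the rate, and $\xi$ enters only the subexponential corrections.\\

{\bf Theorem 2:} Let $\xi>0$.

(a) $\mathcal G(t)=0$ for $0\le t\le T$.

(b) Suppose that the entire function $\omega_k^2\varepsilon_k^2$ has a zero of odd order in the complex $k$ plane. Then $\liminf_{t\to\infty}\mathcal G(t)>0$. Consequently, $\mathcal G$ is non-analytic at a finite time $t_c\ge T$, the infimum of the positive times at which $\mathcal G>0$.

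(c) If, in addition, the trigonometric degree of $a$ exceeds that of $b$, then $\mathcal G(t)>0$ for all $t>T$. Hence $t_c=T$.

{\it Proof:} (a) Let $V$ be generated by the constant field $h_i$. Let $V'$ be generated by $h_i$ for a time $T-t$, followed by $h_f$ for a time $t$. Since $\psi_k$ is an eigenstate of $H^i_k$, we have $|L_k|=1$ for all $k$.

(b) For $V\in\mathcal V$ put $X_k=V_kH_k^iV_k^{-1}$, which is entire in $k$. We first show:

($*$) $X_k$ and $H^f_k$ cannot share an eigenvector on a set of momenta that has an accumulation point.

Two traceless $2\times2$ matrices with a common eigenvector are triangular in a common basis. On such a set, the entire function $Q_k=\frac12\tr(X_kH^f_k)$ would therefore satisfy $Q_k^2=\omega_k^2\varepsilon_k^2$. This identity would extend to all $k$, contradicting the zero of odd order.

It follows that $\langle z_k^2\rangle<1$ for each $V$. By compactness, $\langle z_k^2\rangle\le1-c$ with a uniform $c>0$. In terms of Bloch vectors,
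\[
|L_k|^2=\tfrac12\big[1+z_kz_k'+\Re(w_ke^{2i\varepsilon_kt})\big],
\]
where $w_k$ is the product of transverse components. The functions $w$ form a compact subset of $L^1(K)$, and $\varepsilon_k^2$ is analytic and not constant. By the Riemann-Lebesgue lemma, the average of the last term tends to zero uniformly in $V,V'$. Using $-\ln x\ge1-x$ we obtain $\liminf\mathcal G\ge c/2$. Finally, if $\mathcal G$ were analytic at $t_c$, it would vanish on both sides of $t_c$, contrary to the definition of $t_c$.

(c) We adapt the Phragm\'en-Lindel\"of argument behind local Borg-Marchenko uniqueness theorems \cite{GS,Bennewitz,Sakhnovich}. Suppose that $\mathcal G(t)=0$ for some $t>T$. A minimizing pair then has $|L_k|=1$ on $K$. Hence
\begin{equation}
\label{conj}
X_k'=U_k(t)X_kU_k(t)^{-1}
\end{equation}
on $K$, and by analyticity for all complex $k$.

We use $\lambda=a_k$ as the variable. Since $a$ is a Laurent polynomial in $e^{ik/2}$, it has a holomorphic inverse branch on a half-plane $\Re\lambda\ge\lambda_0$ with $\lambda_0$ large. By the assumption on the degrees, $b=O(|\lambda|^\nu)$ there, with $\nu<1$. On this half-plane we take the branches $\omega,\varepsilon=\lambda+o(|\lambda|)$. The eigenvectors for $+\omega$ and $+\varepsilon$ are $\chi_{i,f}=(1,\mu_{i,f})^{\sf T}$, with
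\[
\mu_i=\frac b{\omega+h_i+\lambda},\qquad \mu_f=\frac b{\varepsilon+h_f+\lambda}.
\]
We take $\lambda_0$ so large that $|\mu_{i,f}|\le1/4$. The other eigenvector of $H^f$ is $\tilde\chi_f=(-\mu_f,1)^{\sf T}$. Expand
\[
V\chi_i=c_+\chi_f+c_-\tilde\chi_f ,
\]
and define $c_\pm'$ likewise from $V'$. These coefficients are holomorphic, and by Eq.~\eqref{growth}
\begin{equation}
\label{cbound}
|c_\pm|,\ |c'_\pm|\le C\,e^{T|\Im\lambda|+C|\lambda|^\nu}.
\end{equation}
By Eq.~\eqref{conj}, $V'\chi_i$ and $UV\chi_i$ are eigenvectors of $X'$ with the same simple eigenvalue $\omega$. They are thus parallel, which means
\begin{equation}
\label{par}
c_-'\,c_+=e^{2i\varepsilon t}\,c_+'\,c_- .
\end{equation}

Now let $\lambda=\lambda_0+iy$ with $y$ large and positive. For a smooth real field, the ratio $m=v_2/v_1$ of the components of $v=V(s)\chi_i$ obeys
\[
\dot m=2i(h+\lambda)m-ib(1-m^2).
\]
On the circle $|m|=1/2$ this gives $d|m|/ds\le-y+\frac54|b|<0$, whatever the field. Since $m(0)=\mu_i$, we have $|v_2|\le|v_1|/2$ at $s=T$, and this bound extends to all of $\mathcal V$. Therefore $c_+\neq0$ and $|c_-/c_+|\le(\frac12+\frac14)/(1-\frac18)<1$. Eqs.~\eqref{cbound} and \eqref{par} yield
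\[
|c_-'|\le e^{-(2t-T)y+o(y)},\qquad y\to+\infty .
\]

Consider $F(\lambda)=e^{-it\lambda}c_-'(\lambda)$. By the last bound for $y\to+\infty$, and by Eq.~\eqref{cbound} for $y\to-\infty$,
\[
|F(\lambda_0+iy)|\le e^{-(t-T)|y|+o(|y|)} .
\]
Carlson's theorem (Ref.~\cite{Titchmarsh}, Sec.~5.8) states that a function which is holomorphic and of exponential type in a closed half-plane, and decays exponentially along the boundary line, vanishes identically. Thus $c_-'\equiv0$. So $\chi_f$ is an eigenvector of $X'$ on an open set of momenta, contradicting ($*$). $\square$\\

The hypothesis of (b) is generic. We have
\begin{equation}
\label{diff}
\varepsilon_k^2-\omega_k^2=(h_f-h_i)(h_f+h_i+2a_k).
\end{equation}
If $\omega_k^2$ has a simple complex zero, the hypothesis can therefore fail for at most one value $h_f\ne h_i$. This covers the XY chain with $h_i^2+\gamma^2\neq1$, including the transverse-field Ising chain.

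For the model \eqref{stag} there is no exception. Its squared dispersion is the quadratic
\[
(h+\lambda)^2+2J_1^2(1+\lambda/J_2),\qquad\lambda=J_2\cos k ,
\]
which has a double root for just one value of $h$. Roots $\lambda\ne\pm J_2$ give zeros of the same order in $k$. The value $J_2$ is never a root, and $-J_2$ is not a root of $\omega^2$ because $H^i$ is gapped. Let $h_f\neq h_i$. If $\omega^2$ has two simple roots, Eq.~\eqref{diff} shows that one of them is not a root of $\varepsilon^2$. If $\omega^2$ has a double root, then $\varepsilon^2$ has two simple roots, and one of them differs from $-J_2$. Either way there is a zero of odd order. The degrees of $a$ and $b$ in $k/2$ are $2$ and $1$, so (c) applies.

To summarize, in the staggered-field chain with any gapped initial field, any $h_f\ne h_i$ and any $\xi>0$,
\begin{equation}
\label{main}
\mathcal G(t)=0\ \text{ for }0\le t\le T,\qquad \mathcal G(t)>0\ \text{ for }t>T .
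\end{equation}
Up to time $T$ the noise can imitate the final evolution exactly, and beyond $T$ it cannot. This DQPT is not a cusp: the pair used in (a) for $t=T$ gives $\mathcal G(T+\delta)=O(\delta^2)$.

\section{Cusps persist at every noise strength}
Cusps arise when two branches of a return rate cross \cite{AS}. We now show that such a crossing can survive the minimization in Eq.~\eqref{var}.\\

{\bf Theorem 3:} Suppose that all zeros of $h_f+a_k$ in $K$ are simple and interior, and that $b_{k_*}\ne0$ at one such zero $k_*$. Let $t_*=(n+\frac12)\pi/|b_{k_*}|$ with $n=0,1,\dots$. There is a $\Gamma>0$ with the following property. For every $\theta>0$ there is a $\delta>0$ such that, if $T+1/|h_i|<\delta$, then $\mathcal G$ and $g_2$ each have a cusp within $\theta$ of $t_*$ at which the slope drops by at least $\Gamma$. Neither $\Gamma$ nor $\delta$ depends on $\xi>0$.

{\it Proof:} By Eq.~\eqref{int}, each $V\in\mathcal V$ has the form $e^{-i\phi\sigma^z}+O(T)$ with a real $\phi$ independent of $k$. Also, $\psi_k$ is within $O(1/|h_i|)$ of an eigenvector of $\sigma^z$. Up to a constant phase, $L_k(V,V';t)$ is thus within $O(\delta)$ of
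\[
L^0_k(t)=\cos\varepsilon_kt\mp i\,\frac{h_f+a_k}{\varepsilon_k}\sin\varepsilon_kt .
\]
The bound is uniform in $V,V'$ and on a fixed complex neighborhood of $K\times\{t_*\}$.

At $t=t_*$, $L^0$ has finitely many zeros $k_1,\dots,k_r$ in $K$, one of which is $k_*$. All satisfy $h_f+a_{k_j}=0$ and $\cos\varepsilon_{k_j}t_*=0$. Differentiating $L^0$ shows that they are simple, and that they continue to complex zeros $\zeta^0_j(t)$ with
\[
\dot\zeta^0_j(t_*)=-\frac{\varepsilon}{t_*\partial_k\varepsilon\pm i\,\partial_ka/\varepsilon}\bigg|_{k_j}\notin\mathbb R .
\]
For small $\delta$ and $t$ near $t_*$, $L$ has corresponding simple zeros $\zeta_j(t)$ and no others near $K$. Put $y_j=\pm\Im\zeta_j$, with signs chosen such that $\dot y_j^0(t_*)>0$.

Near an interior point of $K$, the integral $\int_K\ln|k-\zeta|^2dk$ equals $2\pi|\Im\zeta|$ plus a real-analytic function of $\zeta$. Dividing out the zeros, we obtain
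\begin{equation}
I=\min_{\bm s\in\{\pm1\}^r}I_{\bm s},\qquad I_{\bm s}=A(t)-\frac{2\pi}{|K|}\sum_js_jy_j(t),
\end{equation}
with a smooth function $A$. By Cauchy's estimates, each $I_{\bm s}$ converges in $C^2$ to the corresponding $I^0_{\bm s}$ as $\delta\to0$, uniformly in $V,V'$.

All $I^0_{\bm s}$ agree at $t_*$. The branch $\bm s_0=(-1,\dots,-1)$ has a slope $p_0$ there which exceeds all others by at least
\[
3\Gamma\equiv\frac{4\pi}{|K|}\min_j\dot y_j^0(t_*).
\]
Shrinking $\theta$ and then $\delta$, we have on $|t-t_*|\le\theta$, for all $V,V'$,
\begin{equation}
\label{slopes}
\dot I_{\bm s_0}\ge p_0-\Gamma,\qquad \dot I_{\bm s}\le p_0-2\Gamma\quad(\bm s\ne\bm s_0).
\end{equation}

Let $G_1$ be the minimum of $I_{\bm s_0}$ over $V,V'$, and let $G_2$ be the minimum of all other branches. Then $\mathcal G=\min(G_1,G_2)$, and the difference quotients of $G_1$ and $G_2$ inherit the bounds \eqref{slopes}. So $G_1-G_2$ is continuous and strictly increasing. For small $\delta$ it has opposite signs at $t_*\pm\theta$, as it does for $L^0$.

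At its zero, $\mathcal G$ switches from $G_1$ to $G_2$. The one-sided derivatives exist, because $\mathcal G$ is a minimum of functions with uniformly bounded second derivatives. By Eq.~\eqref{slopes} they differ by at least $\Gamma$. Restricting to $V'=V$ proves the claim for $g_2$. $\square$\\

The hypothesis holds for $|h_f|<J_2$ in the model \eqref{stag} and for $|h_f|<1$ in the XY chain. Cusps of the Uhlmann rate thus occur on an open set of parameters in both models.

\section{Averaging the return rate does not restore analyticity}
In case 3 the critical times differ between realizations, which was the reason for expecting a smooth average \cite{Sirker,JABS}. However, the averaged Fisher zeros fill a region with a sharp edge. In two-dimensional noiseless models such edges are known to produce weak singularities \cite{SK}. Here the noise plays the role of the second momentum.\\

{\bf Theorem 4:} Suppose that $\varepsilon_k$ attains its maximum $\varepsilon_0$ at an interior point $k_0$ of $K$, that $b_{k_0}\ne0$, and that $T\ge\pi/(2|b_{k_0}|)$. Then, for every $\xi>0$, $g_3$ is analytic for $|t|<t_0=\pi/(2\varepsilon_0)$ and non-analytic at $t_0$.

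{\it Proof:} We first show that there is a $c>0$ with
\begin{equation}
\label{small}
{\rm Prob}(|z_k|<\tau)\ge c\,\tau
\end{equation}
for all small $\tau$ and all $k$ near $k_0$.

The field $h=-a_{k_0}$ rotates the Bloch vector of mode $k_0$ about $x$ with angular velocity $2|b_{k_0}|$. Short pulses give arbitrary rotations about $z$, and the field $h_i$ lets the initial state wait. By the assumption on $T$, every point of the Bloch sphere can be approached in this way. So there are smooth paths $\Phi^\pm$ with $\pm z_{k_0}>0$.

Let $F=\Phi^+-\Phi^-$, and let $E$ be a small ball of paths around $\Phi^-$. For $\Phi\in E$ and $k$ near $k_0$, the function $\eta\mapsto z_k[\Phi+\eta F]$ is uniformly Lipschitz on $[0,1]$. Its end values have opposite signs and are bounded away from zero. Hence $|z_k|<\tau$ on a set of $\eta$ of measure at least $c_1\tau$.

The Cameron-Martin formula states that, for any set $B$ of paths,
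\[
{\rm Prob}(\Phi\in B)=\mathbb E\Big[1_B(\Phi+\eta F)\,
e^{-\frac\eta\xi\int\dot F\,dW-\frac{\eta^2}{2\xi^2}\int\dot F^2ds}\Big].
\]
Integration by parts shows that the exponential is bounded below on $E$. Take $B=\{|z_k|<\tau\}$, restrict the expectation to $E$, and integrate over $\eta\in[0,1]$. Since ${\rm Prob}(E)>0$, Eq.~\eqref{small} follows.

Next, let $\ell(t)$ be the right-hand side of Eq.~\eqref{diag}, viewed as an entire function of $t$. Its zeros are
\begin{equation}
\label{fisher}
\zeta=\big[(n+\tfrac12)\pi\pm i\,{\rm artanh}\,z_k\big]/\varepsilon_k .
\end{equation}
The function $u(t)=\langle\mathbb E\ln|\ell(t)|\rangle$ is subharmonic. On the real axis it equals $-g_3$, which is finite because $\ell\ge\cos^2\varepsilon_kt$. In the strip $|\Re t|<t_0$ there are no zeros, so $\langle\mathbb E\ln\ell\rangle$ is holomorphic there. This proves analyticity for $|t|<t_0$.

Suppose that $g_3$ extends to a holomorphic function $G$ on a disk centered at $t_0$. Then $v=u+\Re G$ is subharmonic, and it vanishes on the real diameter and on the open left half of the disk. In particular, it vanishes on both straight sides of the two sectors $0<\pm\arg(t-t_0)<3\pi/5$. The power $5/3$ maps each sector onto a half-disk, and the maximum principle gives
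\begin{equation}
\label{upper}
v(t)\le C|t-t_0|^{5/3}\quad\text{near }t_0 .
\end{equation}

On the other hand, $v(t_0)=0$. By Jensen's formula, the mean of $v$ on the circle $|t-t_0|=r$ is
\[
\Big\langle\mathbb E\sum_{|\zeta-t_0|<r}\ln\frac r{|\zeta-t_0|}\Big\rangle .
\]
Since $\partial_k\varepsilon$ vanishes at $k_0$, Eq.~\eqref{fisher} provides a zero within $r/2$ of $t_0$ whenever $|k-k_0|<c_2\sqrt r$ and $|z_k|<c_2r$. By Eq.~\eqref{small}, the mean is therefore at least $c_3r^{3/2}$. For $r\to0$ this contradicts Eq.~\eqref{upper}. $\square$\\

In the model \eqref{stag} with $h_f\ge0$ we have $k_0=0$, and the condition reads $T\ge\pi/(4J_1)$. For the parameters of Ref.~\cite{Ansari}, $J_1=1$ and $T=20/v$, this covers all sweep velocities $v\le80/\pi$. Theorem 4 asserts non-analyticity only. It is compatible with the rounding of visible cusps found numerically in Ref.~\cite{JABS}.

\section{Conclusions}
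We have determined the Uhlmann return rate of a two-band chain after a ramp with spatially uniform noise. The averaged state has mixed marginals but zero entropy density, so the absence of zeros in single-mode fidelities does not control its rate. The rate is instead given by the variational formula \eqref{var}. It has a DQPT for generic parameters and every non-zero noise strength, located exactly at $t=T$ in the staggered-field chain. Each of the three averages considered in Ref.~\cite{Sirker} can be non-analytic, with no fine tuning.

Theorems 1--3 use only that every ball of paths $\Phi$ has positive probability. They therefore also hold, with the same rates, for the Ornstein-Uhlenbeck noise of Ref.~\cite{JLEJ}. The singularities found here differ from those of the pure-state protocol of Refs.~\cite{Ansari,Reply}, and our results do not support or test the phase diagram of that protocol.

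Several questions remain open. We have not determined the order of the singularities at $T$ and $t_0$, the exact $t_c$ of the XY chain, or whether cusps persist for long ramps. Also, cases 1 and 2 are governed by rare noise realizations. We expect the sizes needed to see Eq.~\eqref{var} to be large at weak noise, and the crossover from the noiseless rate at finite $N$ remains to be studied.

\end{document}
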